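\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}

\begin{document}
\title{On Formality and the Hard Lefschetz Condition\\ for Symplectic Solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

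\begin{abstract}
We show that the Hard Lefschetz condition on a compact solvmanifold can depend on the symplectic form. This happens in every even dimension $\geq 8$ and in no smaller dimension. For each $k\geq 4$ we also find a completely solvable solvmanifold with a segment of symplectic forms of which exactly one violates the condition, the first failure being in degree $k$. All these manifolds are formal. Finally, we construct formal symplectic solvmanifolds on which no cohomology class satisfies the Hard Lefschetz condition. One of them has odd seventh Betti number. For nilmanifolds, by the theorems of Benson--Gordon and Hasegawa, none of these phenomena occurs.
\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 53D05, 22E25, 55P62.

{\it Key words and phrases}: solvmanifold, Lefschetz map, formality
\end{quote}

\section{Introduction}

Let $M^{2m}$ be a closed connected oriented manifold and let $H^*(M)$ be its real cohomology. A class $\xi\in H^2(M)$ defines the {\it Lefschetz maps}
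$$
L^{m-k}:H^k(M)\longrightarrow H^{2m-k}(M),\qquad c\mapsto \xi^{m-k}c,\qquad 0\leq k\leq m.
$$
We call $\xi$ a {\it Lefschetz class} if all of them are bijective. A symplectic form satisfies the {\it Hard Lefschetz condition} if its class is a Lefschetz class. The manifold is {\it formal} if a chain of quasi-isomorphisms of commutative differential graded algebras joins its de Rham algebra to $(H^*(M),0)$. Compact K\"ahler manifolds have both properties.

By a {\it solvmanifold} we mean a compact quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice. It is {\it completely solvable} if all operators ${\rm ad}\,X$ have real eigenvalues. Solvmanifolds are aspherical, and they are a standard testing ground for comparing symplectic and K\"ahler topology. The following is known.

\begin{theorem}
Let $M=\Gamma\backslash G$ be a solvmanifold with a symplectic form $\omega$.
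\par{\rm (i) (\cite{BG1,H})} If $G$ is nilpotent, then $\omega$ satisfies the Hard Lefschetz condition if and only if $M$ is formal, and if and only if $M$ is a torus.
\par{\rm (ii) (\cite{K1})} If $G=\R^a\ltimes\R^b$ with a semisimple action, then $M$ is formal and $\omega$ satisfies the Hard Lefschetz condition.
\par{\rm (iii) (\cite{AG1})} If $G=\R\ltimes\R^b$ is completely solvable and the action is not semisimple, then $\omega$ violates the Hard Lefschetz condition.
\end{theorem}

In each case the choice of $\omega$ plays no role. Moreover, Kasuya \cite{K2} proved that suitable versions of the two properties with local coefficients are equivalent for all symplectic solvmanifolds, and depend only on $G$. This leads to two questions about the ordinary properties.

\noindent{\bf Question 1:} If one symplectic form on a solvmanifold satisfies the Hard Lefschetz condition, do all of them?

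\noindent{\bf Question 2:} Does a formal symplectic solvmanifold have at least one Lefschetz class? Are its odd-degree Betti numbers even?

As far as we know, both have remained open. Outside the class of solvmanifolds, Cho \cite{C} found a simply connected K\"ahler manifold with a symplectic form violating the Hard Lefschetz condition. Question 2 is a part of the problem, discussed in \cite{IRTU2} for symplectically aspherical manifolds, of finding all relations between Massey products, the Hard Lefschetz condition and the parity of Betti numbers.

We answer both questions in the negative. The answer to Question 1 is affirmative in dimensions $\leq 6$ (Theorem \ref{low}) and negative in every even dimension $\geq 8$, even for formal solvmanifolds (Theorem \ref{eight}). It stays negative for completely solvable ones, and there the first degenerate Lefschetz map can be placed in any degree $k\geq4$ (Theorem \ref{degree}). As for Question 2, we give formal completely solvable symplectic solvmanifolds of dimensions 14 and 24 without Lefschetz classes, the second one with $b_7$ odd (Theorem \ref{none}).

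All the examples are built from the free two-step nilpotent group $N$ on three generators. Solvable extensions of this group go back to Sawai \cite{Sa}, who obtained formal solvmanifolds which do satisfy the Hard Lefschetz condition; see also \cite{K2}. We split the Lie algebra cohomology of $N$ into weight spaces for a maximal torus of $SL_3$ and compute the Lefschetz operator on each of them. Then we use units of number fields to decide which weight spaces survive in the cohomology of a solvmanifold.

\section{Lefschetz maps and formal models}

\begin{definition}
A finite-dimensional graded real or complex vector space $E$ with an operator $L$ of degree 2 is {\it centred at $c$} if $L^j:E^{c-j}\to E^{c+j}$ is bijective for all $j\geq0$. On a tensor product we use the operator $L\otimes1+1\otimes L$.
\end{definition}

\begin{lemma}\label{tensor}
Let $F$ be centred at $c'$.
\par{\rm (i)} If $E$ is centred at $c$, then $E\otimes F$ is centred at $c+c'$.
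\par{\rm (ii)} Suppose that $F\neq0$ has lowest degree $f$, and that $Lv=0$ for some non-zero $v\in E^{c-1}$. Put $k=c-1+f$. Then $L^{c+c'-k}$ is not injective on $(E\otimes F)^k$.
\end{lemma}

\begin{proof}
A space is centred at $c$ exactly when $L$ and the operator $\deg-c$ extend to a representation of $\mathfrak{sl}_2$. This gives (i). For (ii), take a non-zero $w\in F^f$. Since $F$ vanishes above the degree $2c'-f$, we get $L^{c'-f+1}(v\otimes w)=v\otimes L^{c'-f+1}w=0$.
\end{proof}

In particular, if $\beta$ is a non-degenerate 2-form on a vector space $V$ of dimension $2l$, then $\Lambda V^*$ is centred at $l$ for the multiplication by $\beta$.

The next lemma is a standard weight argument, compare \cite{Su}.

\begin{lemma}\label{pure}
Let a commutative differential graded algebra $\A$ have a second multiplicative grading, by rational numbers, which is preserved by $d$. Call it the height. If $H^k(\A)$ is concentrated in height $k$ for every $k$, then $\A$ is formal.
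\end{lemma}

\begin{proof}
Let $\A'$ be spanned, for all integers $h$, by the elements of height $h$ and degree $<h$ and by the cocycles of height $h$ and degree $h$. This is a differential subalgebra. The map $\A'\to H^*(\A)$ which kills the elements of the first kind and sends those of the second kind to their classes is a homomorphism of differential algebras. By the hypothesis, this map and the inclusion $\A'\subset\A$ are quasi-isomorphisms.
\end{proof}

Now let $U$ be a simply connected nilpotent Lie group with Lie algebra $\fu$ and a lattice $\Gamma_U$. Let a real vector space $V$ act on $U$ by automorphisms which are semisimple on $\fu$, and let $\Delta\subset V$ be a lattice preserving $\Gamma_U$. We get a solvmanifold
\begin{equation}\label{M}
M=(\Gamma_U\rtimes\Delta)\backslash(U\rtimes V).
\end{equation}
It is completely solvable if $V$ acts on $\fu$ with real eigenvalues. The left invariant forms on $U$ fixed by $\Delta$ and the constant forms on $V$, pulled back to $U\times V$, descend to $M$.

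\begin{lemma}\label{model}
The inclusion of $\A=(\Lambda\fu^*)^\Delta\otimes\Lambda V^*$ into the de Rham algebra of $M$ is a quasi-isomorphism. Hence $H^*(M)=H^*(\fu)^\Delta\otimes\Lambda V^*$.
\end{lemma}

\begin{proof}
The manifold $M$ fibres over $V/\Delta$ with fibre $\Gamma_U\backslash U$. By Nomizu's theorem \cite{N}, the cohomology of the fibre is $H^*(\fu)$, so the spectral sequence of the fibration has $E_2^{p,q}=H^p(\Delta;H^q(\fu))$. Over $\C$ the complex $\Lambda\fu^*$ is a sum of eigenspaces of $\Delta$, and a free abelian group has no cohomology with coefficients in a non-trivial character. Thus $E_2^{p,q}=\Lambda^pV^*\otimes H^q(\fu)^\Delta$. If we filter $\A$ by the degree in $V^*$, the inclusion is therefore an isomorphism on $E_2$.
\end{proof}

\section{Solvmanifolds of dimension at most 6}

We use two facts about an arbitrary solvmanifold $M^{2m}$, $m\geq1$. First, $M$ fibres over a torus of positive dimension, so $b_1(M)\geq1$, see \cite{Mo}. Second, by \cite{B} (see also \cite{K1}) there are a real nilpotent Lie algebra $\fu$ of dimension $2m$ and a reductive group $R$ of its automorphisms such that the algebra $H^*(M)$ is the cohomology of $\A=(\Lambda\fu^*)^R$. The first paragraph of the next proof follows Benson and Gordon \cite{BG2}; see also \cite{AG2}.

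\begin{theorem}\label{low}
Let $M$ be a solvmanifold of dimension $2m\leq6$. If one symplectic form on $M$ satisfies the Hard Lefschetz condition, then all of them do.
\end{theorem}

\begin{proof}
Let $W=H^1(M)$ be the space of closed elements of $\A^1$. Their common kernel $\ff\subset\fu$ is an $R$-stable proper ideal. A symplectic class has non-zero $m$-th power, so a cocycle $\xi\in\A^2$ representing it is non-degenerate on $\fu$. For $a,b\in\fu^*$, the product $ab\,\xi^{m-1}$ is a fixed non-zero multiple of $\xi^{-1}(a,b)\,\xi^m$. By Poincar\'e duality, the Lefschetz map of $\xi$ in degree 1 is therefore bijective if and only if $\xi$ is non-degenerate on $\ff$. Let $\omega\in\A^2$ represent a Lefschetz class. Then $\fu=\fa\oplus\ff$, where
$$
\fa=\{X\in\fu\mid i_X\omega\in W\}
$$
is the $\omega$-orthogonal of $\ff$. In particular $\dim\ff\in\{0,2,4\}$. The vectors of $\fa$ are fixed by $R$. They commute, since for $X,Y\in\fa$ and $Z\in\fu$
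$$
\omega([X,Y],Z)=\omega(X,[Y,Z])+\omega(Y,[Z,X])=0 .
$$

\begin{claim}
$\ff^R=0$.
\end{claim}

Indeed, $\fa$ acts on $Q=(\ff/[\ff,\ff])^R$ by commuting nilpotent operators. If $Q\neq0$, some non-zero functional on $Q$ vanishes on $[\fa,Q]$. Compose it with the $R$-invariant projection $\ff\to Q$ and extend it by zero on $\fa$. The result is a closed element of $\A^1$ which does not vanish on $\ff$, and this is impossible. So $Q=0$, that is, $\ff^R\subset[\ff,\ff]$. Since $R$ is reductive, $\omega$ is non-degenerate on $\ff^R$. Also $\dim[\ff,\ff]\leq2$, because $\ff$ is nilpotent of dimension $\leq4$. So $\ff^R\neq0$ would force $\ff^R=[\ff,\ff]$. But then $[\ff,\ff]$ contains a non-zero central element of $\ff$, and this element is $\omega$-orthogonal to $[\ff,\ff]$ because $d\omega=0$. This contradiction proves the claim.

Identify $\ff^*$ with the annihilator of $\fa$. By the claim, $\A^1=W$ and $\A^2=\Lambda^2W\oplus(\Lambda^2\ff^*)^R$. Hence
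$$
H^2(M)=\Lambda^2W\oplus E,\qquad E=\{e\in(\Lambda^2\ff^*)^R\mid de=0\}.
$$
If $\xi=s+e$ is any symplectic class, then $s$ is non-degenerate on $\fa$ and $e$ on $\ff$. So its Lefschetz map in degree 1 is bijective, which settles the case $m\leq2$.

Let $m=3$. If $\dim\ff$ is 0 or 2, then $H^*(M)$ is $\Lambda W$ or $\Lambda W\otimes\langle1,e\rangle$, and $\xi$ is a Lefschetz class by \ref{tensor}(i). If $\dim\ff=4$, then $\dim W=2$ and
$$
\xi\,(s'+e')(s''+e'')=s\,e'e''+s'ee''+s''ee'.
$$
Suppose that this vanishes for all $s''$ and $e''$. Taking $e''=0$ gives $ee'=0$, and then taking $e''=e$ gives $s'=0$. It follows that the kernel of $L:H^2(M)\to H^4(M)$ is $\{e'\in E\mid e'E=0\text{ in }\Lambda^4\ff^*\}$. This space does not depend on $\xi$, and it is zero for $\xi=\omega$.
\end{proof}

\section{The free two-step nilpotent group on three generators}

Let $N=\R^3\times\R^3$ with the multiplication $(v,w)(v',w')=(v+v',w+w'+v\times v')$, and let $\Gamma_N=\Z^3\times\Z^3$. A matrix $A\in SL_3(\R)$ gives the automorphism $(v,w)\mapsto(Av,A^{-T}w)$, which preserves $\Gamma_N$ if $A\in SL_3(\Z)$. The components of $x=dv$ and $y=\frac12(v\times dv-dw)$ form a basis of left invariant 1-forms. We have $A^*x=Ax$, $A^*y=A^{-T}y$ and
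\begin{equation}\label{str}
dx_i=0,\qquad dy_i=x_jx_k\qquad\text{for $(i,j,k)$ a cyclic permutation of $(1,2,3)$.}
\end{equation}
For $P\in SL_3(\C)$ the forms $Px$, $P^{-T}y$ satisfy the same equations. A matrix $S$ defines the 2-form $\omega_S=\sum_i(Sx)_i\,y_i$, and passing to the basis $Px$, $P^{-T}y$ replaces $S$ by $PSP^{-1}$.

\begin{convention}\label{conv}
Whenever a commutative group of semisimple matrices acts on $N$, we choose $P$ so as to diagonalize it, with $P$ real if the eigenvalues are real. We denote the new basis again by $x_i,y_i$, and we put $u_i=x_iy_i$.
\end{convention}

Let $C$ be the complex exterior algebra on the $x_i,y_i$. The {\it charge} of a monomial is the vector $\nu\in\{-1,0,1\}^3$, where $\nu_i$ is its degree in $x_i$ minus its degree in $y_i$. Its {\it weight} $\mu$ is the class of $\nu$ in $\Z^3/\Z(1,1,1)$. Let $\alpha_i$ be the weight of $x_i$. By (\ref{str}), $d$ adds $(1,1,1)$ to the charge. So $C$ is a sum of subcomplexes $C_\mu$, and we put $H_\mu=H^*(C_\mu)$.

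Give $x_i$ the height $2/3$ and $y_i$ the height $4/3$. This grading is real and is preserved by $d$. With $\Sigma=\nu_1+\nu_2+\nu_3$, every monomial satisfies
\begin{equation}\label{height}
\text{height}=\text{degree}-\Sigma/3 .
\end{equation}

Since $du_i=-x_1x_2x_3$, the form
$$
\omega_\lambda=\lambda_1u_1+\lambda_2u_2+\lambda_3u_3,\qquad \lambda_i\in\C,\quad \lambda_1+\lambda_2+\lambda_3=0,\quad\lambda_1\lambda_2\lambda_3\neq0,
$$
is closed and non-degenerate. It has weight 0, so it acts on each $H_\mu$. The $SL_3$-module $H^*(C)$ is well known, see \cite{Si}. What we need is this action.

\begin{proposition}\label{table}
The table lists all weights $\mu$ of $C$, cocycles spanning $H_\mu$, the degrees of a basis of $H_\mu$, and the value of $\Sigma$ on these cocycles. Here $\{i,j,k\}=\{1,2,3\}$. For the multiplication by $\omega_\lambda$, the space $H_\mu$ is centred at $c_\mu$ exactly under the condition in the last column. If the condition fails, $\omega_\lambda$ annihilates a non-zero class of degree $c_\mu-1$ in $H_\mu$.
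\end{proposition}

$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|c|c|c|}\hline
\mu&\text{Cocycles}&\text{Degrees}&\Sigma&c_\mu&\text{Condition}\\\hline
0&1,\ u_i-u_j,\ u_iu_j,\ u_1u_2u_3&0,2,2,4,4,6&0&3&\lambda_1^2+\lambda_2^2+\lambda_3^2\neq0\\
\alpha_i&x_i,\ x_iu_j&1,3&1&2&\lambda_j\neq\lambda_k\\
-\alpha_i&y_i(u_j-u_k),\ y_iu_ju_k&3,5&-1&4&\lambda_j\neq\lambda_k\\
\alpha_i-\alpha_j&x_iy_j,\ x_iy_ju_k&2,4&0&3&\text{always}\\
-2\alpha_i&y_ix_jx_k&3&1&3&\text{always}\\
2\alpha_i&x_iy_jy_k&3&-1&3&\text{always}\\\hline
\end{array}
$$

\begin{proof}
The weight 0 comes from three charges, each of the six weights $\pm\alpha_i$ from two, and each of the twelve other listed weights from one. This accounts for all 27 charges. By cyclic symmetry we may take $i=1$ in the second and third rows.

\underline{\bf Case $\mu=0$:} The complex is spanned by $y_1y_2y_3$, the products of the $u_i$, and $x_1x_2x_3$. The only non-zero differentials are
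$$
du_i=-x_1x_2x_3,\qquad d(y_1y_2y_3)=-(u_1u_2+u_2u_3+u_3u_1).
$$
So $H_0$ is as stated, and the product makes $H_0^4$ dual to $H_0^2$. We have $\omega_\lambda^3=6\lambda_1\lambda_2\lambda_3u_1u_2u_3\neq0$. In the basis $u_1-u_2$, $u_1-u_3$ the form $(a,b)\mapsto\omega_\lambda ab$ has the matrix
\begin{equation}\label{hess}
\begin{pmatrix}-2\lambda_3&2\lambda_1\\2\lambda_1&-2\lambda_2\end{pmatrix},
\end{equation}
with determinant $4(\lambda_2\lambda_3-\lambda_1^2)=-2(\lambda_1^2+\lambda_2^2+\lambda_3^2)$.

\underline{\bf Case $\mu=\alpha_1$:} A basis is $y_2y_3$, $u_1y_2y_3$, $x_1$, $x_1u_2$, $x_1u_3$, $x_1u_2u_3$. The non-zero differentials are
$$
d(y_2y_3)=-x_1(u_2+u_3),\qquad d(u_1y_2y_3)=x_1u_2u_3.
$$
Hence $\omega_\lambda[x_1]=(\lambda_2-\lambda_3)[x_1u_2]$.

\underline{\bf Case $\mu=-\alpha_1$:} A basis is $y_1$, $y_1u_2$, $y_1u_3$, $y_1u_2u_3$, $x_2x_3$, $u_1x_2x_3$. The non-zero differentials are
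$$
dy_1=x_2x_3,\qquad d(y_1u_2)=d(y_1u_3)=-u_1x_2x_3,
$$
and $\omega_\lambda\, y_1(u_2-u_3)=(\lambda_3-\lambda_2)\,y_1u_2u_3$.

\underline{\bf Remaining cases:} Only one charge occurs, so $d=0$. Finally, $\omega_\lambda x_iy_j=\lambda_kx_iy_ju_k\neq0$.
\end{proof}

\begin{remark}\label{opposite}
The table shows that $c_\mu+c_{-\mu}=6$, and that $\Sigma$ takes opposite values on $H_\mu$ and $H_{-\mu}$.
\end{remark}

\section{Variation of the Hard Lefschetz condition}

\begin{theorem}\label{eight}
For every $m\geq4$ there is a formal solvmanifold $M^{2m}$ with symplectic forms $\omega_t$, depending affinely on $t\in(-1,1)$, such that $\omega_t$ satisfies the Hard Lefschetz condition for $t\neq0$, while the Lefschetz map of $\omega_0$ in degree $2$ is not injective.
\end{theorem}

\begin{proof}
Let $A\in SL_3(\Z)$ be the companion matrix of $z^3-z-1$. It has a real eigenvalue $\theta_1>1$ and non-real eigenvalues $\theta_2$, $\theta_3=\bar\theta_2$ of modulus $\theta_1^{-1/2}$. Choosing conjugate logarithms of $\theta_2$ and $\theta_3$, we write $A=\exp X$ with $X$ real, semisimple and traceless. In (\ref{M}) take $U=N$, $V=\R^{2m-6}$ and $\Delta=\Z^{2m-6}$, and let $h\in V$ act by $\exp(h_1X)$.

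For $\mu\neq0$, the matrix $A$ acts on $C_\mu$ by one of the numbers $\theta_i^{\pm1}$, $\theta_i^{\pm2}$, $\theta_i/\theta_j$ $(i\neq j)$. None of them is 1. So \ref{model} gives
$$
H^*(M)\otimes\C=H_0\otimes\Lambda V^*.
$$
Give $V^*$ the height 1. Then $M$ is formal by (\ref{height}), \ref{table} and \ref{pure}.

Let $S_t$ be the matrix which has the same eigenvectors as $A$, with the eigenvalues
$$
\lambda_1=-2,\qquad\lambda_2=1+(\sqrt3+t)\sqrt{-1},\qquad\lambda_3=\bar\lambda_2 .
$$
It is real, so $\omega_\lambda=\omega_{S_t}$ is a real form. Fix a non-degenerate $\beta\in\Lambda^2V^*$. Then $\omega_t=\omega_\lambda+\beta$ is a symplectic form on $M$, and
$$
\lambda_1^2+\lambda_2^2+\lambda_3^2=-2t\,(t+2\sqrt3).
$$
For $t\neq0$ the cohomology is centred at $3+(m-3)=m$ by \ref{table} and \ref{tensor}(i). For $t=0$ apply \ref{tensor}(ii) with $E=H_0$, $c=3$ and $F=\Lambda V^*$.
\end{proof}

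Mathieu \cite{Ma} proved that the Hard Lefschetz condition holds if and only if every cohomology class has a symplectically harmonic representative. Write $h_k(\omega)$ for the dimension of the space of classes of degree $k$ which have one.

\begin{corollary}
On the $8$-dimensional solvmanifold of \ref{eight}, all classes are symplectically harmonic for $t\neq0$, whereas $h_6(\omega_0)=2$ and $b_6=3$.
\end{corollary}

\begin{proof}
By \cite[Corollary 3.4]{IRTU1}, $h_6$ is the rank of $L^2:H^2(M)\to H^6(M)$. We have $b_6=b_2=3$, and for $t=0$ this map has a kernel. It is injective on the span of $\omega_\lambda$ and $\beta$, since the subalgebra generated by these two classes is centred at 4.
\end{proof}

For the completely solvable examples we need some notation. Let $F$ be a totally real number field of degree $n$. The space $V_F=\{h\in\R^n\mid\sum h_i=0\}$ acts on $F\otimes\R=\R^n$ by the matrices ${\rm diag}(e^{h_i})$. By Dirichlet's unit theorem, the logarithms of the totally positive units form a lattice $\Delta_F\subset V_F$. It preserves the ring of integers $\mathcal O_F$.

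Fix a totally real cubic field $K$ and a basis of $\mathcal O_K$. Then $V_K$ acts on $N$ through $SL_3(\R)$, and $\Delta_K$ preserves $\Gamma_N$. In the basis of \ref{conv}, $h\in V_K$ multiplies a monomial of charge $\nu$ by $e^{\nu\cdot h}$.

For $r\geq1$ fix a totally real extension $K'$ of $K$ of degree $r$. For instance, adjoin to $K$ the subfield of degree $r$ of the $p$-th cyclotomic field, where $p\equiv1\pmod{2r}$ is a prime unramified in $K$. Index the embeddings of $K'$ by pairs $(i,a)$, $1\leq i\leq3$, $1\leq a\leq r$, so that $(i,a)$ extends the $i$-th embedding of $K$. The map
$$
\pi:V_{K'}\to V_K,\qquad\pi(g)_i=\sum_ag_{ia},
$$
corresponds to the relative norm, so it sends $\Delta_{K'}$ into $\Delta_K$.

Let $B=(K'\otimes\R)\oplus(K'\otimes\R)^*$, with the lattice formed by $\mathcal O_{K'}$ and its dual. The space $V_{K'}$ acts on $B$, and $\Delta_{K'}$ preserves this lattice. There is a basis $p_{ia},q_{ia}$ of $B^*$ on which $g$ acts by $e^{g_{ia}}$ and $e^{-g_{ia}}$ respectively. The symplectic form $\kappa=\sum p_{ia}q_{ia}$ is invariant. For $\varepsilon\in\{-1,0,1\}^{3r}$, let $D_\varepsilon\subset\Lambda B^*$ be spanned by the monomials whose degree in $p_{ia}$ minus the degree in $q_{ia}$ is $\varepsilon_{ia}$ for all $i,a$. Then $g$ acts on $D_\varepsilon$ by $e^{\varepsilon\cdot g}$. The space $D_\varepsilon$ is a tensor product of $3r$ factors of the form $\langle p\rangle$, $\langle q\rangle$ or $\langle1,pq\rangle$. So it is centred at $3r$ for $\kappa$, and its lowest degree is the number of non-zero entries of $\varepsilon$.

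We allow $r=0$ by putting $B=0$ and $V_{K'}=0$. There is then a single space $D_\varepsilon=\R$.

\begin{theorem}\label{degree}
For every $k\geq4$ there is a formal completely solvable solvmanifold with symplectic forms $\omega_t$, depending affinely on $t\in(-1,1)$, such that:
\par{\rm (i)} $\omega_t$ satisfies the Hard Lefschetz condition for $t\neq0$;
\par{\rm (ii)} the Lefschetz maps of $\omega_0$ are bijective in all degrees $<k$, but not in degree $k$.
\par\noindent For $k=4$ the manifold has dimension $14$.
\end{theorem}

\begin{proof}
Put $r=k-4$ and $U=N\times N\times B$. Let $V=V_K\oplus V_{K'}$ and $\Delta=\Delta_K\oplus\Delta_{K'}$. If $\dim V$ is odd, add a trivially acting summand $\R\supset\Z$. Write $\dim V=2l$. Let $(h,g)$ act on the three factors of $U$ by $h$, $h+\pi(g)$ and $g$. The manifold (\ref{M}) is completely solvable of dimension $2m$, where $m=6+3r+l$.

On a product of monomials of charges $\nu$ and $\nu'$ with an element of $D_\varepsilon$, the vector $(h,g)$ acts by the exponential of
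$$
\sum_i(\nu_i+\nu_i')h_i+\sum_{i,a}(\nu'_i+\varepsilon_{ia})g_{ia}.
$$
This real linear form vanishes on $\Delta$ only if it vanishes on $V$. That happens exactly when $\nu$ and $\nu'$ have opposite weights $\mu$ and $-\mu$, and $\varepsilon_{ia}-\nu_i$ is independent of $(i,a)$. Call such a pair $(\mu,\varepsilon)$ admissible. By \ref{model},
\begin{equation}\label{sum}
H^*(M)\otimes\C=\bigoplus_{(\mu,\varepsilon)\ \text{admissible}}H_\mu\otimes H_{-\mu}\otimes D_\varepsilon\otimes\Lambda V^* .
\end{equation}
Give $B^*$ and $V^*$ the height 1. Then $M$ is formal by (\ref{height}), \ref{opposite} and \ref{pure}.

Take $\lambda=(-2,1+t,1-t)$ on the first copy of $N$ and $\lambda'=(-3,1,2)$ on the second. With $\beta\in\Lambda^2V^*$ non-degenerate, the form
$$
\omega_t=\omega_\lambda+\omega_{\lambda'}+\kappa+\beta
$$
is symplectic, and the multiplication by it preserves each summand of (\ref{sum}). The triple $\lambda'$ satisfies all conditions of the table, and so does $\lambda$ if $t\neq0$. In that case every summand is centred at $c_\mu+c_{-\mu}+3r+l=m$. This proves (i).

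For $t=0$ the only condition which fails is $\lambda_2\neq\lambda_3$. So the summands with $\mu\neq\pm\alpha_1$ are still centred at $m$. For $\mu=\pm\alpha_1$, an admissible $\varepsilon$ is constant on each of the three blocks $i=1,2,3$, with values $\pm(1,0,0)$ or $\pm(0,-1,-1)$. It has $r$ or $2r$ non-zero entries. Hence these summands vanish in degrees below $1+3+r=k$. The Lefschetz maps in degrees $<k$ are therefore injective, and so bijective by Poincar\'e duality. Finally, take the admissible pair $(\alpha_1,\varepsilon)$ with $r$ non-zero entries, and apply \ref{tensor}(ii) to
$$
E=H_{\alpha_1},\quad c=2,\qquad F=H_{-\alpha_1}\otimes D_\varepsilon\otimes\Lambda V^*,\quad c'=m-2,\quad f=3+r.
$$
We get a non-zero element in the kernel of the Lefschetz map in degree $k$.
\end{proof}

\begin{remark}
In Theorems \ref{eight} and \ref{degree} the first failure occurs in degree 2 or in a degree $k\geq4$. We do not know whether it can occur in degree 1 or 3 on a solvmanifold which has a Lefschetz class.
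\end{remark}

\section{Formal solvmanifolds without Lefschetz classes}

In (\ref{sum}) the space $H_{\alpha_i}$, whose centre is 2 instead of 3, is always balanced by $H_{-\alpha_i}$. We now pair it with forms on $B$ alone. Formality is kept by using forms on $B$ most of whose products vanish.

\begin{theorem}\label{none}
There are formal completely solvable symplectic solvmanifolds $M^{14}$ and $M^{24}$ which have no Lefschetz class. All odd-degree Betti numbers of $M^{14}$ are even, while $b_7(M^{24})$ is odd.
\end{theorem}

\begin{proof}
Let $r\in\{1,2\}$ and $U=N\times B$. For $r=1$ take $V=V_{K'}$ and $\Delta=\Delta_{K'}$. For $r=2$ add a trivially acting summand $\R\supset\Z$. So $\dim V=2l$, with $l=1$ or $3$ respectively. Let $g\in V_{K'}$ act on $N$ by $2\pi(g)$ and on $B$ by $g$. The manifold (\ref{M}) is completely solvable, and its dimension $2m=2(3+3r+l)$ is 14 or 24. It carries the symplectic form $\omega_\lambda+\kappa+\beta$, where $\lambda=(-3,1,2)$ and $\beta\in\Lambda^2V^*$ is non-degenerate.

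The product of a monomial of charge $\nu$ and a non-zero element of $D_\varepsilon$ is $\Delta$-invariant if and only if $2\nu_i+\varepsilon_{ia}$ is independent of $(i,a)$. This forces $|\nu_i-\nu_j|\leq1$, so the weight is 0 or $\pm\alpha_i$. For the weight 0 we get $\varepsilon=0$ or $\varepsilon=\pm{\bf1}$, where ${\bf1}=(1,\dots,1)$. For the weight $\pm\alpha_i$ we get $\varepsilon=\pm\varepsilon^i$, where $\varepsilon^i$ is $-1$ on the $i$-th block and $1$ on the other two. Thus the algebra $\A$ of \ref{model} satisfies
\begin{equation}\label{last}
\A\otimes\C=\Bigl(C_0\otimes(D_0\oplus D_{\bf1}\oplus D_{-\bf1})\ \oplus\ \bigoplus_{i,\pm}C_{\pm\alpha_i}\otimes D_{\pm\varepsilon^i}\Bigr)\otimes\Lambda V^*.
\end{equation}
This decomposition is defined over $\R$, and the cohomology is obtained on replacing each $C_\mu$ by $H_\mu$. Every $\varepsilon\neq0$ in (\ref{last}) has all its entries non-zero, so $D_\varepsilon$ is spanned by one monomial of degree $3r$.

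\begin{claim}
$M$ is formal.
\end{claim}

Give $B^*$ and $V^*$ the height 1, as before. Now modify this grading by adding $\eta(\varepsilon)$ on the summand of (\ref{last}) which contains $D_\varepsilon$, where
$$
\eta(0)=\eta(\pm{\bf1})=0,\qquad\eta(\pm\varepsilon^i)=\pm\tfrac13 .
$$
The new grading is preserved by $d$. We check that it is multiplicative. If $\varepsilon$ and $\varepsilon'$ are non-zero vectors from (\ref{last}) and $\varepsilon'\neq-\varepsilon$, then the two monomials have a common factor, and $D_\varepsilon D_{\varepsilon'}=0$. In all other cases $\eta(\varepsilon+\varepsilon')=\eta(\varepsilon)+\eta(\varepsilon')$. By (\ref{height}) and \ref{table}, the new height equals the degree on cohomology. So the claim follows from \ref{pure}.

\begin{claim}
No class $\xi\in H^2(M)$ is a Lefschetz class.
\end{claim}

By (\ref{last}) we can write $\xi=\xi_N+\xi_B+\xi_V$ with $\xi_N\in H_0^2$, $\xi_B\in D_0^2$ and $\xi_V\in\Lambda^2V^*$. Let $z$ be the monomial spanning $D_{\varepsilon^1}$. The class $c=[x_1]\otimes z$ is non-zero of degree $3r+1$. We have $\xi_Bz=0$ and $\xi_V^{l+1}=0$. Also $\xi_N^2[x_1]=0$, because $H_{\alpha_1}$ vanishes in degree 5. Hence $\xi^{l+2}c=0$. Since $l+2=m-(3r+1)$, the Lefschetz map in degree $3r+1$ is not injective, and the claim is proved.

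It remains to count. By (\ref{last}) and \ref{table}, the Poincar\'e polynomial of $M$ is
$$
\Bigl[(1+2s^2+2s^4+s^6)\bigl((1+s^2)^{3r}+2s^{3r}\bigr)+3s^{3r}(s+2s^3+s^5)\Bigr](1+s)^{2l}.
$$
Modulo 2 it equals
$$
\Bigl[(1+s^6)(1+s^2)^{3r}+s^{3r+1}+s^{3r+5}\Bigr](1+s^2)^l .
$$
For $r=1$ no odd power of $s$ occurs here. For $r=2$ the coefficient of $s^7$ is 1.
\end{proof}

\begin{corollary}
For closed aspherical symplectic manifolds, formality does not imply that the odd-degree Betti numbers are even. Formality together with the evenness of these numbers does not imply the existence of a Lefschetz class. \hfill$\square$
\end{corollary}

\end{document}
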